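\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The maximum order of a regular graph of large valency and small second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v(k,\lambda)$ be the largest order of a connected $k$-regular graph with second eigenvalue at most $\lambda$. We show that $v(k,\lambda)\sim k\lambda$ for $(1+\varepsilon)k^{1/3}\le\lambda=o(\sqrt k)$, so that the linear programming bound is asymptotically exact in this range, and we locate two jumps of $v(k,\lambda)$, at $k\sim\lambda^3$ and at $k\sim4\lambda^4$. We also construct regular graphs of every large valency and, up to a factor $1\pm\delta$, every order, which meet the dense Alon--Boppana bound up to a factor depending only on $\delta$. This proves an asymptotic form of a conjecture of Balla, R\"aty, Sudakov and Tomon.
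\end{abstract}

\section{Introduction}

Let $G$ be a simple $k$-regular graph of order $n$, with adjacency matrix $A$ and eigenvalues $k=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$. Write $v(k,\lambda)$ for the largest order of such a graph that is connected and has $\lambda_2\le\lambda$. For $k\ge3$ this number is finite exactly when $\lambda<2\sqrt{k-1}$, by the Alon--Boppana theorem and \cite{MSS}.

Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV} bounded $v(k,\lambda)$ by linear programming. Only certain distance-regular graphs attain their bound, and its accuracy elsewhere is largely unknown. They also determined $v(k,1)$, which equals $3k-3$ for $6\le k\le10$ and then drops to $2k+2$. For fixed $\lambda$, Yang and Koolen \cite{YK} proved that $v(k,\lambda)-2k$ is bounded, and Gupta \cite{G} showed that its upper limit is $2\lfloor1+\lambda^2/4\rfloor$ for $\lambda\ge1$.

In this paper we let $\lambda$ grow with $k$.

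\begin{theorem}\label{main1}
There are absolute constants $c,C>0$ such that the following hold for each fixed $\varepsilon>0$ as $k\to\infty$, uniformly in $\lambda\ge1$.
\begin{enumerate}
\item If $(1+\varepsilon)k^{1/3}\le\lambda<\sqrt k$, then
\[
(1-o(1))\,k\lambda\le v(k,\lambda)\le(1+o(1))\frac{k\lambda}{1-\lambda^2/k}.
\]
\item If $Ck^{1/4}\le\lambda\le(1-\varepsilon)k^{1/3}$, then $\frac12k^{3/4}\le v(k,\lambda)-2k\le O_\varepsilon(\lambda^3)$.
\item If $k\ge(4+\varepsilon)(\lambda+\frac12)^4$, then $c\lambda^2\le v(k,\lambda)-2k\le O_\varepsilon(\lambda^2)$. The constant $4$ cannot be lowered.
\end{enumerate}
\end{theorem}

Thus $v(k,\lambda)$ jumps from order $k$ to order $k^{4/3}$ as $\lambda$ passes $k^{1/3}$, and the excess $v(k,\lambda)-2k$ jumps from order $k^{1/2}$ to order $k^{3/4}$ when $\lambda$ is of order $k^{1/4}$. The upper bounds in (1) and (2) come from \cite{CKNV} and from \cite{B,G}, respectively. Table~\ref{tab} lists more precise values that we obtain.

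\begin{table}[ht]\small
\centering
\caption{Exact and asymptotic values; $q$ is a prime power and $d$ a power of $4$}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $\lambda$ & $v(k,\lambda)$ & Source of the graphs\\
\hline
$q^3+q$ & $q-1$ & $(q+1)(q^3+1)$ & $GQ(q,q^2)$\\
$2\lambda^2\le k\le q^3+q$ & $q-1$ & $(\lambda+2)k+O(\lambda^3)$ & $GQ(q,q^2)$\\
$(d-2)(d-\sqrt d)/4$ & $\sqrt d/2$ & $2k+(4+o(1))\lambda^3$ & Kerdock bases\\
$(q+1)q^2$ & $\sqrt{2q}$ & $2k+(1+o(1))\lambda^2$ & $GQ(q,q)$\\
$(q+1)(q^4+q^2)$ & $\sqrt{3q}$ & $2k+(\frac23+o(1))\lambda^2$ & $GH(q,q)$\\
\hline
\end{tabular}
\end{table}

One may also prescribe the order and the valency and minimize $\lambda_2$, as in Nozaki \cite{N}. Put
\[
\Lambda(n,k)=\min\bigl\{\sqrt k,\ \max\{n/k,\ k^{1/3}\}\bigr\}.
\]
By work of Balla \cite{B}, Ihringer \cite{I} and R\"aty, Sudakov and Tomon \cite{RST}, we have $\lambda_2=\Omega_\varepsilon(\Lambda(n,k))$ when $k$ is large and $k\le(\frac12-\varepsilon)n$. Balla, R\"aty, Sudakov and Tomon \cite{BRST} conjectured that this is tight for every such $k$. The evidence collected in \cite{RST} consists of random graphs for $k\le n^{2/3}$, almost regular graphs for $n^{2/3}\le k\le n^{3/4}$, and strongly regular graphs with $k\asymp n^{3/4}$ or with density about $1/p$ for an odd prime $p$ \cite{DHJP}. We prove the conjecture for every large valency, allowing an arbitrarily small relative error in the order.

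\begin{theorem}\label{main2}
For every $\delta>0$ there is a constant $C_\delta$ with the following property. For all sufficiently large $k$ and all $n\ge2k$, there is a connected $k$-regular graph of order between $(1-\delta)n$ and $(1+\delta)n$ with
\[
\lambda_2\le C_\delta\,\Lambda(n,k).
\]
If $n^{2/3}\ll k\le n^{3/4}$ or $n^{3/4}\ll k\ll n$, then $C_\delta$ may be replaced by $1+\delta$.
\end{theorem}

Here $a\ll b$ means $a=o(b)$. In the last two ranges the leading constant $1$ is best possible \cite{BRST}. The main new ingredient, in Section~\ref{dens}, is a family of quadratic Gauss sums whose signs are chosen to oppose the Fourier coefficients of a given set. It produces graphs with $\lambda_2=O(n^{1/3})$ for a dense set of edge densities.

We do not settle the conjecture for an exactly prescribed order, nor the growth of $v(k,\lambda)$ for fixed $k$; see Section~\ref{final}.

\section{Upper bounds and regular completions}\label{tools}

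We write $J$ for the all-ones matrix, $X\circ Y$ for the entrywise product, and $X\succeq Y$ when $X-Y$ is positive semidefinite. By the Schur product theorem, $X\succeq Y\succeq0$ implies $X\circ X\succeq Y\circ Y$. A $k$-regular graph with $\lambda_2<k$ is connected; we use this without further mention.

Taking $t=3$ and $c=(k-\lambda^2)/(\lambda+1)$ in \cite[Theorem 2.3]{CKNV} gives, for $1\le\lambda<\sqrt k$,
\begin{equation}\label{lp}
v(k,\lambda)\le1+k+\frac{k(k-1)(\lambda+1)}{k-\lambda^2}
=(\lambda+2)k+1+\frac{(\lambda+1)(\lambda^2-1)}{1-\lambda^2/k}.
\end{equation}
The next inequality is a form of one due to Balla \cite{B}, which Gupta \cite{G} applied to $v(k,\lambda)$. We include its short proof.

\begin{lemma}\label{krein}
Let $G$ be $k$-regular of order $n$ with $\lambda_2\le\lambda$, and put $p=(k-\lambda)/n$. Then
\begin{equation}\label{kr}
k(1-p)(1-2p)\le\lambda(\lambda+p)(\lambda+2p).
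\end{equation}
Consequently, if $1\le\lambda\le(1-\varepsilon)k^{1/3}$ and $k$ is large, then $n\le2k+O(\lambda^3/\varepsilon)$.
\end{lemma}
\begin{proof}
The matrix $M=\lambda I-A+pJ$ annihilates $\one$ and is positive semidefinite. Hence the common row sum of $M\circ M\circ M$ is nonnegative:
\[
(\lambda+p)^3-k(1-p)^3+(n-1-k)p^3\ge0.
\]
Substituting $np=k-\lambda$ gives \eqref{kr}.

For the second statement we may assume $n>2k$, so $p<\frac12$. For large $k$, \eqref{kr} gives $1-3p\le1-\varepsilon/2$, and so $n\le6k/\varepsilon$. It also gives $1-2p\le6\lambda^3/k$. Therefore $n-2k\le n(1-2p)\le36\lambda^3/\varepsilon$.
\end{proof}

The following is a consequence of the bounds for random regular graphs in \cite{CGJ,TY}, together with complementation.

\begin{lemma}\label{exp}
There is an absolute constant $C_0$ such that, whenever $0\le h<s$ and $hs$ is even, some $h$-regular graph of order $s$ has all its eigenvalues on $\one^\perp$ at most $C_0\sqrt h$ in absolute value.
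\end{lemma}

It allows us to adjust valencies.

\begin{lemma}\label{fill}
Suppose that the vertex set of $G$ is partitioned into $b\ge2$ independent sets of even size $s$, that each vertex has exactly $m$ neighbors in every part other than its own, and that $\lambda_2(G)\le\lambda$ with $\lambda\ge0$. Then for $0\le h<m$ there is a graph of valency $(b-1)m+h$ on the same vertex set with $\lambda_2\le\lambda+C_0\sqrt h$.
\end{lemma}
\begin{proof}
Place an $h$-regular graph from Lemma~\ref{exp} inside each part. The space of functions that are constant on parts is invariant. On it the eigenvalues are the valency, once, and $h-m<0$. On its orthogonal complement the old edges contribute at most $\lambda$ to the Rayleigh quotient, and the new edges at most $C_0\sqrt h$.
\end{proof}

\section{Second eigenvalue above $k^{1/3}$}\label{above}

R\"aty, Sudakov and Tomon \cite{RST} obtained their almost regular examples as random induced subgraphs of a strongly regular graph. We take induced subgraphs along a spread instead, which keeps them regular and also allows quotients. For $k=q^3$, the graphs in part (2) below are known antipodal covers of complete graphs \cite{Br,GH}.

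\begin{theorem}\label{cover}
Let $q$ be a prime power.
\begin{enumerate}
\item For $q\le k\le q^3+q$ there is a $k$-regular graph of order $(q+1)(k-q+1)$ with $\lambda_2\le q-1$.
\item For $1\le k\le q^3$ and every divisor $r$ of $q+1$ there is a $k$-regular graph of order $r(k+1)$ with $\lambda_2\le q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h$ be a nondegenerate Hermitian form on $\F_{q^2}^3$. Over $\F_q$, the map $x\mapsto h(x,x)$ is an elliptic quadratic form in six variables. Let $\Gamma$ be the collinearity graph of its quadric. The vertices are the nonzero isotropic vectors modulo $\F_q^*$, and distinct vertices $x,y$ are adjacent when $h(x,y)+h(x,y)^q=0$. This is the point graph of a generalized quadrangle of order $(q,q^2)$, so its distinct eigenvalues are $q^3+q$, $q-1$ and $-q^2-1$ (see \cite{BH}).

The cyclic group $T=\F_{q^2}^*/\F_q^*$ of order $q+1$ acts freely on $\Gamma$ by automorphisms. Its $q^3+1$ orbits, which we call fibers, are cliques. If $x$ and $y$ lie in different fibers, then $h(x,y)\ne0$, because $h$ has Witt index one. So exactly one $\alpha\in T$ makes $\alpha x$ adjacent to $y$. Thus any two fibers are joined by a perfect matching.

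The subgraph induced by any $t$ fibers is therefore regular of valency $q+t-1$, and it has $\lambda_2\le q-1$ by interlacing. This proves (1).

For (2), take $t=k+1$ and delete the edges inside fibers. The deleted graph has least eigenvalue $-1$, so the remaining $k$-regular graph has $\lambda_2\le q$. Let $T_0$ be the subgroup of index $r$ in $T$. The matchings commute with $T$, so each $T_0$-orbit is matched onto exactly one $T_0$-orbit in every other fiber. Hence the orbits form an equitable partition whose quotient matrix is the adjacency matrix of a simple $k$-regular graph of order $r(k+1)$. Its eigenvalues form a sub-multiset of those of the graph we started from.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
The upper bound follows from \eqref{lp}. By the prime number theorem there is a prime $q\le\lambda$ with $q=(1-o(1))\lambda$. Then $q<k\le q^3$ for large $k$. Theorem~\ref{cover}(2) with $r=q+1$ gives $v(k,\lambda)\ge(q+1)(k+1)$.
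\end{proof}

\begin{corollary}\label{exact}
Let $q$ be a prime power and $\lambda=q-1$. If $2\lambda^2\le k\le q^3+q$, then
\[
(\lambda+2)(k-\lambda)\le v(k,\lambda)\le(\lambda+2)k+1+2(\lambda+1)(\lambda^2-1).
\]
For $k=q^3+q$ the lower bound is exact.
\end{corollary}
\begin{proof}
The bounds are Theorem~\ref{cover}(1) and \eqref{lp}. Let $k=q^3+q$. Then \eqref{kr} is an equality at $p=1/(q+1)$. On $[0,\frac12]$ its left side decreases and its right side increases, so every admissible graph has $(q^3+1)/n\ge1/(q+1)$.
\end{proof}

For $q=2$ the lower bound is $3k-3$. So the values of $v(k,1)$ for $6\le k\le10$, and the drop that follows them, are the first instance of the jump at $k\sim\lambda^3$.

\section{Second eigenvalue below $k^{1/3}$}\label{below}

We begin with a construction based on the linked symmetric designs of Cameron and Seidel \cite{CS}; de Caen \cite{dC} used them to build equiangular lines.

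\begin{lemma}\label{kerdock}
Let $d\ge4$ be a power of $4$, let $2\le b\le d/2$, and put $m=(d-\sqrt d)/2$. There is a graph with $b$ independent parts of size $d$, in which each vertex has $m$ neighbors in every other part, and with $\lambda_2\le\sqrt d/2$.
\end{lemma}
\begin{proof}
There are $d/2+1$ orthonormal bases of $\mathbb R^d$ such that vectors from different bases have inner product $\pm d^{-1/2}$ \cite{CCKS}. Take $b$ of them as the parts, and a vector $u$ from a further one. Change signs so that every vertex has inner product $d^{-1/2}$ with $u$. Then each part sums to $\sqrt d\,u$.

Join two vertices when their inner product is negative. The inner products of a vertex with the members of another part sum to $1$, so exactly $m$ of them are negative. If $\Gamma$ is the Gram matrix of the vertices, then
\[
2A=J-I_b\otimes J_d-\sqrt d\,(\Gamma-I)\preceq J+\sqrt d\,I.\qedhere
\]
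\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
The upper bound is Lemma~\ref{krein}. For the lower bound, choose a power $d$ of $4$ with $4\sqrt k\le d<16\sqrt k$, and write $k=(b-1)m+h$ with $0\le h<m$. Since $m\ge d/4$, we have $2\le b\le d/2$ for large $k$. Lemmas~\ref{kerdock} and~\ref{fill} give a $k$-regular graph of order $n=bd$ with $\lambda_2\le Ck^{1/4}$. Finally,
\[
n-2k=d+(b-1)\sqrt d-2h>b\sqrt d>2k/\sqrt d>\tfrac12k^{3/4}.\qedhere
\]
\end{proof}

The upper bound in part (3) rests on Balla's observation \cite{B} that the Gram matrix of a system of equiangular lines has at most one very large eigenvalue.

\begin{proof}[Proof of Theorem~\ref{main1}(3)]
Let $G$ be $k$-regular of order $n>2k$ with $\lambda_2\le\lambda$. Put $\mu=2\lambda+1$, so that $n\ge(1+\varepsilon/4)\mu^4/2$. The matrix
\[
N=J-2A+2\lambda I
\]
is positive semidefinite, and $\one$ is an eigenvector with eigenvalue $\nu=n-2k+2\lambda$. The diagonal entries of $N$ are $\mu$ and the others are $\pm1$. Hence
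\begin{equation}\label{sq}
x^T(N\circ N)x\le\mu^2\|x\|^2\qquad\text{for all }x\perp\one.
\end{equation}

Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $N$. For $D\ge2$, let $P$ be the orthogonal projection onto the span of the first $D$ eigenvectors. Then $N\circ N\succeq\nu_D^2\,P\circ P$. The compression of $P\circ P$ to $\one^\perp$ has rank at most $D(D+1)/2$, and its trace is
\[
\sum_iP_{ii}^2-\frac1n\sum_{i,j}P_{ij}^2\ge\frac{D^2-D}{n}.
\]
So \eqref{sq} yields
\[
\nu_D^2\le\frac{D+1}{D-1}\cdot\frac{\mu^2n}{2}.
\]
Fix $D$ large in terms of $\varepsilon$. Then $\nu_D\,\mu n\le(1-2\gamma)n^2$ for some $\gamma=\gamma(\varepsilon)>0$, and also $\nu_2^2=O(n^{3/2})$. Since $\tr N=\mu n$, we have
\[
n^2\le\tr N^2\le\nu_1^2+(D-2)\nu_2^2+\nu_D\,\mu n.
\]
It follows that $\nu_1\ge\sqrt\gamma\,n$ for large $k$.

By Lemma~\ref{krein}, $\nu=O(\lambda^3)=O(n^{3/4})$. So $\nu_1\neq\nu$, and $\nu_1$ has a unit eigenvector $y\perp\one$. From $N\succeq\nu J/n+\nu_1yy^T$ we get $N\circ N\succeq(2\nu\nu_1/n)\,yy^T$. Now \eqref{sq} gives
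\[
n-2k\le\nu\le\frac{\mu^2n}{2\nu_1}\le\frac{\mu^2}{2\sqrt\gamma}.
\]

For the lower bound we use bipartite complements, as in \cite{G}. Let $h$ be the largest even integer with $C_0\sqrt h\le\lambda$, and let $B$ be the adjacency matrix of an $h$-regular graph of order $k+h$ from Lemma~\ref{exp}. The bipartite graph with biadjacency matrix $J-B$ is $k$-regular, has order $2k+2h$, and has $\lambda_2\le\lambda$. If $h=0$, use instead $K_{k+1,k+1}$ minus a perfect matching, which has $\lambda_2=1$.

To see that the constant $4$ is sharp, take $b=d/2$ in Lemma~\ref{kerdock} and $\lambda=\sqrt d/2$. Then $k\sim4\lambda^4$, while $n-2k\sim4\lambda^3$.
\end{proof}

For the last parameters, \eqref{kr} gives $1-2p\le(2+o(1))\lambda^3/k$, and so $v(k,\lambda)-2k\le(4+o(1))\lambda^3$. This proves the third row of Table~\ref{tab}.

The remaining rows come from a quantitative version of Gupta's argument. We need two quoted facts.

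The first is \cite[Lemmas 5.1 and 5.2]{G}. Suppose that $G$ is $k$-regular of order $n=2k+2s$, with $s\ge1$, $\lambda\ge1$, $\lambda_2\le\lambda$ and $n>\binom{4\lambda(\lambda+1)}{2}$. Then $G$ can be switched to a graph $F$ of maximum degree $\Delta\le4\lambda^3$ such that $x^TA_Fx\le\lambda\|x\|^2$ for $x\perp\one$. If $\Delta<k$, the average degree $\bar d$ of $F$ is at least $s-2\Delta^2/n$.

The second is \cite[Lemma 6]{J}. A graph of average degree $\bar d\ge1$ contains a ball of radius $\ell$ with spectral radius at least $2\sqrt{\bar d-1}\cos\frac{\pi}{\ell+2}$.

\begin{proposition}\label{stair}
Fix $j\ge4$. If $\lambda\to\infty$ and $k/\lambda^{2j-3}\to\infty$, then
\[
v(k,\lambda)\le2k+(1+o(1))\frac{\lambda^2}{2\cos^2(\pi/j)}.
\]
For $j=4$ and $j=6$ this is attained by the bipartite complements of the incidence graphs of $GQ(q,q)$ and $GH(q,q)$.
\end{proposition}
\begin{proof}
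We may assume $s\ge2$. Let $H$ be a subgraph of $F$ with $h$ vertices. Projecting a unit Perron vector of $H$ onto $\one^\perp$ shows that its spectral radius satisfies
\[
\rho(H)\le\lambda+2\Delta h/n.
\]
For a star with $\lceil2\lambda^2\rceil$ leaves this would give $\sqrt2\,\lambda\le\lambda+O(\lambda^5/n)$, which is false. Hence $\Delta\le2\lambda^2$ and $\bar d\ge s-o(1)$. A ball of radius $j-2$ has $O(\lambda^{2j-4})$ vertices, so
\[
2\sqrt{\bar d-1}\,\cos(\pi/j)\le\lambda+O(\lambda^{2j-2}/n)=(1+o(1))\lambda.
\]
This proves the bound. The two incidence graphs have valency $q+1$ and second eigenvalue $\sqrt{2q}$ and $\sqrt{3q}$, respectively. Their bipartite complements have the same second eigenvalue, the valencies in Table~\ref{tab}, and order $2k+2q+2$.
\end{proof}

\section{Graphs of prescribed density}\label{dens}

The graphs of Theorem~\ref{cover} have density about $1/r$ for an integer $r$. We now obtain a dense set of densities. The vectors in the proof are the usual quadratic mutually unbiased bases \cite{WF}. The point is that the signs of their inner products can be prescribed.

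Let $q$ be a power of $3$ and $\F=\F_{q^2}$. Put $\omega=e^{2\pi i/3}$ and $\psi(t)=\omega^{\Tr t}$, where $\Tr$ is the absolute trace of $\F$. Let $\chi$ be the quadratic character of $\F$. It is trivial on $\F_q^*$. The Gauss sum $g=\sum_{t\in\F}\psi(t^2)$ equals $\pm q$, and completing the square in characteristic $3$ gives
\begin{equation}\label{gauss}
\sum_{t\in\F}\psi(at^2+ut)=\chi(a)\,g\,\psi(-u^2/a)\qquad(a\ne0).
\end{equation}

\begin{lemma}\label{signs}
Let $V=\F_3^j$, and let $\sigma:V\setminus\{0\}\to\{\pm1\}$ satisfy $\sigma(-\beta)=\sigma(\beta)$. If $q$ is large in terms of $j$, there is an injective $\F_3$-linear map $\beta\mapsto c_\beta$ from $V$ to $\F$ with $\chi(c_\beta)=\sigma(\beta)$ for all $\beta\ne0$.
\end{lemma}
\begin{proof}
Suppose that the map has been defined on a subspace $W$, and let $e\notin W$. We look for $x\in\F$ with
\[
\chi(x+c_\gamma)=\sigma(e+\gamma)\qquad\text{for all }\gamma\in W.
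\]
The $c_\gamma$ are distinct, so every nonempty product of the polynomials $x+c_\gamma$ is squarefree. Expand $\prod_\gamma\frac12\bigl(1+\sigma(e+\gamma)\chi(x+c_\gamma)\bigr)$ and apply Weil's bound \cite[Theorem 5.41]{LN}. This shows that there are $2^{-|W|}q^2+O_j(q)$ solutions.

Take one of them as $c_e$. The extended map is injective because $x+c_\gamma\ne0$ for all $\gamma\in W$. It has the required signs on $-e+W$ because $\chi(-1)=1$.
\end{proof}

\begin{theorem}\label{density}
Let $p\in(0,1)$ be a rational number whose denominator is a power of $3$. As $k\to\infty$, there are $k$-regular graphs of order $(1+o(1))k/p$ with $\lambda_2=O_p(k^{1/3})$.
\end{theorem}
\begin{proof}
Choose $V=\F_3^j$ and a subset $U=-U$ with $|U|=p|V|$. Expand its indicator function as
\[
1_U(t)=\sum_{\beta\in V}a_\beta\,\omega^{\beta\cdot t}.
\]
Then $a_0=p$, and the numbers $a_\beta=a_{-\beta}$ are real. Put $L=\sum_{\beta\ne0}|a_\beta|$. Let $q$ be a large power of $3$. By Lemma~\ref{signs} we may choose a linear map $\beta\mapsto c_\beta$ with $c_\beta\neq0$ and
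\begin{equation}\label{oppose}
a_\beta\,\chi(c_\beta)\,g=-q\,|a_\beta|\qquad\text{for all }\beta\ne0.
\end{equation}
Define $\phi:\F\to V$ by $\beta\cdot\phi(t)=\Tr(c_\beta t)$ for all $\beta\in V$.

Let $Z\subseteq\F_q$ have size $b\ge2$. Define a graph on $Z\times\F$ by
\[
(z,u)\sim(z',u')\quad\Longleftrightarrow\quad z\ne z'\ \text{ and }\ \phi\!\left(\frac{(u-u')^2}{z-z'}\right)\in U.
\]
This relation is symmetric because $U=-U$. The adjacency matrix is $A=\sum_\beta a_\beta K_\beta$, where $K_\beta$ has entry $\psi\bigl(c_\beta(u-u')^2/(z-z')\bigr)$ if $z\ne z'$, and $0$ if $z=z'$.

By \eqref{gauss} and \eqref{oppose}, the number of neighbors of a vertex in any other part $\{z'\}\times\F$ is
\[
m=pq^2+\sum_{\beta\ne0}a_\beta\,\chi(c_\beta)\,g=pq^2-Lq.
\]

Fix $\beta\ne0$, and assign to the vertex $(z,u)$ the vector $\bigl(\psi(-zt^2/c_\beta+ut)\bigr)_{t\in\F}$. Distinct vectors with the same $z$ are orthogonal. For $z\neq z'$ we apply \eqref{gauss} with $a=-(z-z')/c_\beta$, noting that $\chi(a)=\chi(c_\beta)$. The Gram matrix of these vectors is therefore
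\[
\Gamma_\beta=q^2I+\chi(c_\beta)\,g\,K_\beta\succeq0.
\]
Since $g^2=q^2$, equation \eqref{oppose} gives
\[
a_\beta K_\beta=|a_\beta|\,(qI-\Gamma_\beta/q)\preceq q\,|a_\beta|\,I.
\]
Also $K_0=J-I_b\otimes J_{q^2}\preceq J$. Summing over $\beta$ gives $A\preceq pJ+LqI$, so $\lambda_2\le Lq$.

Now replace $A$ by $A\otimes J_2$. The parts then have even size $2q^2$, each vertex has $2m$ neighbors in every other part, and $\lambda_2\le2Lq$. Given a large $k$, let $q$ be the least power of $3$ with $pq^3\ge k$, and write $k=2m(b-1)+h$ with $0\le h<2m$. Then $q/60\le b\le q$. Lemma~\ref{fill} gives a $k$-regular graph of order $2bq^2=(1+o(1))k/p$ with
\[
\lambda_2\le2Lq+C_0\sqrt{2m}=O_p(k^{1/3}).\qedhere
\]
\end{proof}

For small densities we use Theorem~\ref{cover}(2), and so we need $q+1$ to have a divisor of prescribed size.

\begin{lemma}\label{div}
Let $0<\eta<\frac12$, let $Q$ be large in terms of $\eta$, and let $2/\eta\le R\le Q$. There are a prime power $q\in[Q,3Q]$ and a divisor $r$ of $q+1$ with $|r/R-1|\le2\eta$. If $R=Q$ or $R\le\eta Q/2$, we may take $q\le(1+\eta)Q$.
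\end{lemma}
\begin{proof}
Let $\Psi(x;d)$ be the sum of the von Mangoldt function over the integers up to $x$ that are congruent to $-1$ modulo $d$. The main theorem of Bombieri, Friedlander and Iwaniec \cite{BFI} implies that, uniformly for $D\le\sqrt x$,
\[
\sum_{D\le d<2D}\bigl|\Psi(x;d)-x/\varphi(d)\bigr|=o(x).
\]
If $D\ge2/\eta$, the sum of $1/\varphi(d)$ over $D\le d\le(1+\eta)D$ is at least $\eta/3$. Apply the estimate with $x=Q$ and with $x=(1+\eta)Q$. We find that, whenever $2/\eta\le D\le\sqrt Q$, there is a prime power $q\in(Q,(1+\eta)Q]$ such that $q+1$ has a divisor $d\in[D,(1+\eta)D]$.

If $R\le\sqrt Q$, take $D=R$ and $r=d$. If $\sqrt Q<R\le\eta Q/2$, take $D=Q/R$ and $r=(q+1)/d$. If $R>\eta Q/2$, then $d=\lceil Q/R\rceil$ is bounded in terms of $\eta$, and $Q\le dR\le2Q$. The prime number theorem for progressions gives a prime $q\equiv-1\pmod d$ in $(dR,(1+\eta)dR]$, and we take $r=(q+1)/d$.
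\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume $\delta<1$. Put $\eta=\delta/10$ and $R=n/k$.

If $R\ge\sqrt k$, then $\Lambda(n,k)=\sqrt k$. Apply Lemma~\ref{exp} with order $n$ or $n+1$.

If $2/\eta\le R<\sqrt k$, then $\Lambda(n,k)=Q$, where $Q=\max\{R,k^{1/3}\}$. Take $q$ and $r$ from Lemma~\ref{div}. Since $q^3\ge k$, Theorem~\ref{cover}(2) gives a $k$-regular graph of order $r(k+1)\in[(1-\delta)n,(1+\delta)n]$ with $\lambda_2\le q\le3Q$. When $n^{2/3}\ll k\le n^{3/4}$ we have $R=Q$, and when $n^{3/4}\ll k\ll n$ we have $R=o(Q)$. In both cases $q\le(1+\eta)Q$.

Finally, let $2\le R<2/\eta$. There is a finite set of rationals $p\in(0,1)$ with denominator a power of $3$, depending only on $\delta$, such that each such $R$ satisfies $|1/(pR)-1|\le\eta$ for some $p$ in the set. Theorem~\ref{density} gives the required graph, because $\Lambda(n,k)\ge k^{1/3}$.
\end{proof}

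\section{Final Remarks}\label{final}

The upper bound in Theorem~\ref{main1}(2) has the right order for certain $\lambda\asymp k^{1/4}$, by Lemma~\ref{kerdock}. It also has the right order for certain $\lambda\asymp k^{1/3}$. Indeed, take $V=\F_3$, $U=\{0\}$ and $Z=\F_q$ in the first graph in the proof of Theorem~\ref{density}. This gives order $(3+o(1))k$ and $\lambda_2\le((8/9)^{1/3}+o(1))k^{1/3}$. We do not know what happens in between.

\begin{problem}
Determine the order of magnitude of $v(k,\lambda)-2k$ for $k^{1/4}\ll\lambda\ll k^{1/3}$.
\end{problem}

For fixed $0<c<1$, Theorem~\ref{main1}(1) places $v(k,c\sqrt k)/k^{3/2}$ asymptotically between $c$ and $c/(1-c^2)$.

\begin{problem}
Does this ratio converge, and if so, to what value?
\end{problem}

The constant in Theorem~\ref{density} depends on $p$, and Lemma~\ref{signs} controls only about $\log q$ signs. So our method cannot fix the density precisely enough to reach every pair $(n,k)$. The following case of the conjecture in \cite{BRST} seems to need a new idea.

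\begin{problem}
Let $p<\frac12$ be a positive irrational number. Are there $\lfloor pn\rfloor$-regular graphs with $\lambda_2=O(n^{1/3})$ for all large even orders $n$?
\end{problem}

All of our results concern $\lambda<\sqrt k$, apart from the use of random graphs in Theorem~\ref{main2}. For fixed $k$, the bound of \cite{CKNV} is exponential in $\varepsilon^{-1/2}$ at $\lambda=2\sqrt{k-1}-\varepsilon$, while random regular graphs reach only orders around $\varepsilon^{-3/2}$ \cite{HMY}.

\begin{problem}
For fixed $k\ge3$, is $v(k,2\sqrt{k-1}-\varepsilon)$ bounded by a power of $1/\varepsilon$?
\end{problem}

\end{document}
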